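# Exactly unbiased goodness-of-fit tests with no loss of asymptotic power

Claude

*Autonomous unpublished manuscript*

**Abstract.** An unbiased test of fit for an exponential family must be conditional on the sufficient statistic. Conditioning is not enough: we show that the usual conditional tests for the normal, Gamma and von Mises families are biased. Our main result is that the bias can be removed at no asymptotic cost. For the Kolmogorov–Smirnov, Kuiper, Cramér–von Mises, Watson and Anderson–Darling statistics we construct randomized $P$-values that are exactly unbiased against all distributions, at every level and every sample size. They are consistent, and asymptotically equal to the conditional and bootstrap $P$-values under the null hypothesis and contiguous alternatives. More generally, a regular sequence of tests is asymptotically equivalent to exactly unbiased tests if and only if its Gaussian limit is unbiased. The main tool is an explicit finite-sample correction obtained from a second-order Stein equation.

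**Keywords:** conditional test; empirical distribution function; goodness-of-fit; Stein's method; unbiased test

## 1. Introduction

This paper asks how much power a goodness-of-fit test must give up in order to be unbiased. The data $X_1,\dots,X_n$ are i.i.d. with unknown law $Q$ on a standard Borel space $\Omega$. The null hypothesis of main interest is that $Q$ is one of the laws
$$Q_\theta(dx)=\exp\{\theta'T(x)-\kappa(\theta)\}\,\nu(dx),\qquad\theta\in\Theta. \tag{1}$$
Here $T$ takes values in $\mathbb R^k$ and has nonsingular covariance, and the natural parameter space $\Theta$ has non-empty interior. Every other law on $\Omega$ is an alternative. We write $\mathbf T_n=\sum_iT(X_i)$, and $\hat\theta_n$ for the maximum likelihood estimate.

A test is a statistic $\varphi$ with values in $[0,1]$. It is *unbiased at level* $\alpha\in(0,1)$ if $E_Q\varphi=\alpha$ for every null $Q$ and $E_Q\varphi\ge\alpha$ for every $Q$. A $P$-value, possibly randomized, is *unbiased* if the test $1(P\le\alpha)$ is unbiased at level $\alpha$ for every $\alpha$.

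By completeness, an unbiased test satisfies $E(\varphi\mid\mathbf T_n)=\alpha$; see Lehmann and Romano [13]. This is the classical reason for referring a statistic $S_n$ to its conditional distribution function $G_n(\cdot\mid\mathbf T_n)$. The parametric bootstrap uses instead the unconditional distribution function $H_n(\cdot;\theta)$ at $\hat\theta_n$. The two $P$-values are
$$P_{c,n}=1-G_n(S_n\mid\mathbf T_n),\qquad P_{b,n}=1-H_n(S_n;\hat\theta_n).$$

Lockhart [14], building on Holst [11], proved that $P_{c,n}-P_{b,n}\to0$ for statistics of Cramér–von Mises type. In his Remark 9 he left open the two questions that motivate conditioning: how to decide whether a conditional test is unbiased, and whether such tests have optimal power in any sense.

Even for a simple null hypothesis, the Kolmogorov–Smirnov and Cramér–von Mises tests are biased (Massey [15], Thompson [19]). Unbiased tests of a simple hypothesis do exist (Cohen and Sackrowitz [4], Frey [8]). For composite hypotheses, Lehmann [12] obtained unbiased tests by reducing small groups of observations to binomial trials, which discards information. McCormack [16] characterized the multinomial hypotheses that admit a non-trivial unbiased test. These results for composite hypotheses concern existence or small samples. To our knowledge it has been unknown, even for normality, whether an unbiased test can match the local power of the standard tests.

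We show that it can. Suppose $\Omega\subset\mathbb R$, let $F_n$ be the empirical distribution function and $F(\cdot;\theta)$ the distribution function of $Q_\theta$, and put
$$W_n(u)=\sqrt n\,\{F_n(F^{-1}(u;\hat\theta_n))-u\},\qquad 0<u<1.$$
By the *five classical statistics* we mean $S_n=\|W_n\|$, where $\|w\|$ is one of:

- $\sup|w|$ (Kolmogorov–Smirnov);
- $\sup w-\inf w$ (Kuiper);
- $(\int w^2)^{1/2}$ (Cramér–von Mises);
- $\{\int(w-\int w)^2\}^{1/2}$ (Watson);
- $\{\int w^2(u)/(u(1-u))\,du\}^{1/2}$ (Anderson–Darling).

In the standard examples their conditional tests are biased, but each is asymptotically equivalent to an exactly unbiased test. For the three quadratic statistics, that test has asymptotically optimal average power.

A limit theorem alone cannot give unbiasedness, because the power must stay above $\alpha$ at alternatives arbitrarily close to the model. We use an exact identity. If the $\xi_i$ are i.i.d. with mean $\mu$ and the matrix $M_{ij}$ is computed without $\xi_i$ and $\xi_j$, then $E(\xi_i'M_{ij}\xi_j)=\mu'E(M_{ij})\mu$. Approximation errors in $M_{ij}$ therefore enter the power multiplied by $|\mu|^2$. We choose $M_{ij}$ so that the sum of these terms reproduces a given smooth test, uniformly over all samples.

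The ingredients have precedents. Leave-one-out unbiased estimators of zero appear in Hoeffding [10], and Wijsman [21] built similar tests from differential operators. Zhu and Duchi [22] use leave-one-out arguments to obtain valid and asymptotically optimal tests for a mean. Our solution of the Stein equation is a second-order version of the formula of Barbour [2] and Götze [9].

Section 2 states the main results, and Section 3 gives the finite-sample correction. Section 4 contains examples, including the proof-relevant facts for the three standard families and the theorem on bias. Section 5 discusses limitations, and Section 6 contains the proofs.

## 2. Main results

### 2.1. Exponential families

The following condition is implied by Condition D of [14].

**Condition A.** For some $r$, the statistic $\mathbf T_r$ has a Lebesgue density on $\mathbb R^k$ under the laws (1).

**Theorem 1.** *Assume Condition A and $\Omega\subset\mathbb R$. Let $S_n$ be one of the five classical statistics. There are randomized $P$-values $P_n^*$ with the following properties.*

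*(a) For every $n$, $P_n^*$ is uniform under every $Q_\theta$, and*
$$\Pr\nolimits_Q(P_n^*\le\alpha)\ge\alpha\quad\text{for every law }Q\text{ on }\Omega\text{ and every }\alpha\in(0,1).$$

*(b) For every compact $\Gamma\subset\operatorname{int}\Theta$,*
$$\sup_{\theta\in\Gamma}E_\theta\big(|P_n^*-P_{c,n}|+|P_n^*-P_{b,n}|\big)\to0 .$$

*(c) For every $Q$ outside the model, $P_n^*\to0$ in probability, and the inequality in (a) is strict for all $\alpha$ once $n\ge n_0(Q)$.*

By (b), the unbiased, conditional and bootstrap tests reach the same decision with probability tending to one, under the null hypothesis and under contiguous alternatives. Part (c) requires no moments or density of $Q$.

### 2.2. General null hypotheses

Theorem 1 rests on a characterization that does not involve exponential families. Let the null hypothesis be any set $\mathcal Q_0$ of laws on $\Omega$. Let $\{Q_\theta:\theta\in\Theta_0\}\subset\mathcal Q_0$, where $\Theta_0$ is open in $\mathbb R^k$ (a single point if $k=0$) and $\theta\mapsto Q_\theta$ is one-to-one and continuous in total variation. Unbiasedness refers to all of $\mathcal Q_0$, while limits are taken on $\Theta_0$. For model (1), $\Theta_0=\operatorname{int}\Theta$.

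Let $\mathcal H_\theta$ be the space of mean-zero functions in $L^2(Q_\theta)$. Let $B_\theta$ be the centred Gaussian process on $L^2(Q_\theta)$ with covariance $\operatorname{Cov}_\theta(g,\tilde g)$. For $h\in\mathcal H_\theta$, write $E_h$ and $\Pr_h$ for the law with density $\exp\{B_\theta(h)-\|h\|_2^2/2\}$. This is the Gaussian limit experiment for local alternatives in direction $h$.

A *null kernel* of degree $m$ is a bounded measurable function $\psi$ on $\Omega^m$ that has mean zero under every $Q\in\mathcal Q_0$. Its *projection* at $\theta$ is
$$\dot\psi(x)=\sum_{i=1}^mE_\theta(\psi\mid X_i=x).$$
Projections form a linear space, since a kernel can be padded with unused arguments. Let $\mathcal N_\theta$ be its closure in $\mathcal H_\theta$.

When sampling from $Q_{\theta_n}$, put $B_n(g)=n^{-1/2}\sum_i\{g(X_i)-E_{\theta_n}g\}$. A sequence of real statistics $S_n$ is *regular*, with limits $S_\theta$, if:

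- each $S_\theta$ is a measurable function of $\{B_\theta(g):g\in\mathcal N_\theta\}$; and
- whenever $\theta_n\to\theta\in\Theta_0$ and $g:\Omega\to\mathbb R^d$ is bounded and measurable, $(S_n,B_n(g))\Rightarrow(S_\theta,B_\theta(g))$ under $Q_{\theta_n}$.

Two sequences are *equivalent* if their expected absolute difference under $Q_\theta$ tends to zero, uniformly on compact subsets of $\Theta_0$.

**Theorem 2.** *(a) A regular sequence of tests, with limits $\varphi_\theta$, is equivalent to a sequence of unbiased level $\alpha$ tests if and only if*
$$E_h\varphi_\theta\ge E_0\varphi_\theta=\alpha\qquad\text{for all }\theta\in\Theta_0,\ h\in\mathcal H_\theta. \tag{2}$$

*(b) A regular sequence of $P$-values, with limits $p_\theta$, is equivalent to a sequence of unbiased $P$-values if and only if $1(p_\theta\le\alpha)$ satisfies (2) for every $\alpha\in(0,1)$.*

The proof of sufficiency runs as follows.

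1. Approximate the limit test by a smooth function of finitely many coordinates.
2. Represent those coordinates by sums of null kernels over disjoint blocks.
3. Modify the smooth test at infinity, keeping it unbiased in the Gaussian limit.
4. Apply the correction of Section 3 to obtain exact unbiasedness.
5. Use a small pilot sample to choose among the tests built for different $\theta$.
6. Assemble tests at a grid of levels into a $P$-value.

The next lemma identifies $\mathcal N_\theta$. In an exponential family it contains every direction orthogonal to the scores.

**Lemma 1.** *(a) In model (1), suppose that Condition A holds or that $T$ takes values in $\mathbb Z^k$. Then $\mathcal N_\theta=\{g\in\mathcal H_\theta:\operatorname{Cov}_\theta(g,T)=0\}$.*

*(b) For any $\mathcal Q_0$, suppose that each statistic $L_n$ has the same law under all null distributions, and that $L_n-B_n(g)\to0$ in $Q_\theta$-probability for some $g\in\mathcal H_\theta$. Then $g\in\mathcal N_\theta$.*

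### 2.3. Conditional limits and optimality

Two further lemmas connect Theorem 2 with Theorem 1.

**Lemma 2.** *In model (1), let $S_n$ be regular, with limits having continuous distribution functions $H_\theta$. If $\theta_n\to\theta\in\operatorname{int}\Theta$, then in $Q_{\theta_n}$-probability*
$$\sup_s|G_n(s\mid\mathbf T_n)-H_\theta(s)|+\sup_s|H_n(s;\hat\theta_n)-H_\theta(s)|\to0 .$$
*Hence $P_{c,n}$ and $P_{b,n}$ are equivalent and regular, with limits $1-H_\theta(S_\theta)$.*

**Lemma 3.** *Under the conditions of Theorem 1, the five classical statistics are regular. Their limits have continuous distribution functions, and $\Pr_h(S_\theta\le s)\le\Pr_0(S_\theta\le s)$ for all $h$ and $s$.*

Together these give $P_{c,n}-P_{b,n}\to0$ in probability for the Kolmogorov–Smirnov and Anderson–Darling statistics, which [14] does not cover.

The proof of Theorem 1 uses only the properties listed in Lemma 3. The theorem therefore holds on any $\Omega$ for any statistic with those properties. For such a statistic, parts (a) and (b) also hold without Condition A, and in particular for lattice families.

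For the three quadratic statistics we have $S_\theta^2=\sum_j\lambda_jB_\theta(e_j)^2$, with orthonormal $e_j\in\mathcal N_\theta$ and summable $\lambda_1\ge\lambda_2\ge\dots>0$. Fix $\theta\in\operatorname{int}\Theta$ and $0<c<1/\lambda_1$. Let $\Pi$ be the law of
$$h=\sum_j\Big(\frac{c\lambda_j}{1-c\lambda_j}\Big)^{1/2}\zeta_je_j,$$
where the $\zeta_j$ are independent standard normal. Let $Q_{n,h}$ have $Q_\theta$-density proportional to $1+\tanh(h/\sqrt n)$.

**Corollary 1.** *For the Cramér–von Mises, Watson and Anderson–Darling statistics, and any tests $\varphi_n$ with $E_\theta\varphi_n\le\alpha$,*
$$\limsup_{n\to\infty}\int\big\{E_{Q_{n,h}}\varphi_n-\Pr\nolimits_{Q_{n,h}}(P_n^*\le\alpha)\big\}\,\Pi(dh)\le0 .$$

The link between quadratic statistics and Gaussian priors is known; see Contreras-Cristán, Lockhart, Stephens and Sun [5]. What is new is that exactly unbiased tests attain the bound.

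## 3. Unbiased tests for a bounded mean

Let $\xi_1,\dots,\xi_N$, $N\ge2$, be i.i.d. in the unit ball of $\mathbb R^d$, with arbitrary law and mean $\mu$. Put
$$Y=N^{-1/2}\sum_i\xi_i,\qquad V=N^{-1}\sum_i\xi_i\xi_i'.$$
Let $Y_{ij}$ and $V_{ij}$ be the same sums, with the same normalization, but without terms $i$ and $j$. Let $\mathcal S$ be the set of positive semidefinite matrices with trace at most one, and let $Z_\Sigma\sim N(0,\Sigma)$.

We consider smooth functions $f(y,\Sigma)$ on $\mathbb R^d\times\mathcal S$. Derivatives are measured as multilinear forms, using the Euclidean norm in $y$ and the trace norm in $\Sigma$. For $K\ge1$, call $f$ *$K$-smooth* if, whenever $1\le l+2m\le6$,
$$\|D_y^lD_\Sigma^mf(y,\Sigma)\|\le\begin{cases}K,&l=0,\\K(1+|y|)^{-2},&l\ge1.\end{cases}$$
Define
$$\beta_f(a,\Sigma)=Ef(a+Z_\Sigma,\Sigma),$$
$$M_f(y,\Sigma)=\int_0^1(1-t)\,E\,\nabla_y^2f\big(ty+\sqrt{1-t^2}\,Z_\Sigma,\Sigma\big)\,dt,$$
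$$R_f=\frac1N\sum_{i\ne j}\xi_i'\,M_f(Y_{ij},V_{ij})\,\xi_j .$$

**Theorem 3.** *Let $f$ be $K$-smooth with values in $[0,1]$. Suppose $\beta_f(a,\Sigma)\ge\beta_f(0,\Sigma)=\alpha$ for all $a\in\mathbb R^d$ and $\Sigma\in\mathcal S$. Then there is a test $\varphi^*(\xi_1,\dots,\xi_N)$ such that:*

*(a) $E\varphi^*\ge\alpha$ for every law on the unit ball, with equality if $\mu=0$;*

*(b) for every sample, and with an absolute constant $C$,*
$$|\varphi^*-f(Y,V)|\le\frac{CK}{\alpha(1-\alpha)\sqrt N}.$$

The test is explicit. Put $\rho=\min(\alpha,1-\alpha)$ and $f_0(y,\Sigma)=\det(I+\Sigma)^{-1/2}-e^{-|y|^2/2}$. Let $\eta$ be a suitable absolute multiple of $K/(\rho\sqrt N)$. If $\eta\le1$, then
$$\varphi^*=\alpha+R_{\tilde f},\qquad\tilde f=(1-\eta)(f-\alpha)+\tfrac12\eta\rho f_0. \tag{3}$$
Otherwise $\varphi^*=\alpha$. The constant in (b) does not depend on $d$.

## 4. Examples

### 4.1. The normal, Gamma and von Mises families

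Here $T(x)$ is $(x,x^2)$, $(\log x,x)$ and $(\cos x,\sin x)$, respectively, with $0\le x<2\pi$ in the last case. The density of $\mathbf T_2$ is positive and continuous on
$$\{t_2>t_1^2/2\},\qquad\{t_2>2e^{t_1/2}\},\qquad\{0<|t|<2\},$$
respectively, and vanishes elsewhere. So Condition A holds. Because these sets are connected, Theorem 1(c) holds with $n_0=8$ for every $Q$; see Section 6.5.

The next result shows that the conditional tests do need correcting. Part (a) is a checkable necessary condition, stronger than conditional level $\alpha$.

**Theorem 4.** *(a) In model (1), every unbiased level $\alpha$ test that is symmetric in the observations satisfies $E(\varphi\mid X_1,\mathbf T_n)=\alpha$ almost surely.*

*(b) For any of these three families, any of the five classical statistics and any $n\ge3$, the test $1(P_{c,n}\le\alpha)$ has exact level $\alpha$, but is unbiased for at most one $\alpha\in(0,1)$. For the normal family and any fixed $\alpha$, it is biased for all large $n$.*

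### 4.2. Location-scale families and rank tests

Consider a location-scale family for which $W_n$ has the usual expansion $W_n(u)=B_n(g_u)+o_P(1)$, uniformly in $u$, with a continuous Gaussian limit (Durbin [7]). Each $W_n(u)$ is a pivot, so $g_u\in\mathcal N_\theta$ by Lemma 1(b). Equivariance extends the convergence to sequences $\theta_n\to\theta$. Anderson's inequality gives (2), as in Section 6.4. Hence Theorem 2(b) applies to the first four classical statistics, even when the family is not exponential.

For two samples of equal size, regard the pairs $(X_i,\tilde X_i)$ as the observations. Let $\mathcal Q_0$ consist of the laws $F\times F$ with $F$ continuous, and let $\Theta_0$ be the single point at which $F$ is uniform. The two-sided Wilcoxon test need not be unbiased (Sugiura [18]).

The Wilcoxon statistic and the two-sample empirical process, indexed by pooled rank, are asymptotically linear pivots. Lemma 1(b) and Theorem 2 therefore give unbiased $P$-values equivalent to the two-sided Wilcoxon and Smirnov $P$-values. The proofs are unchanged if only kernels depending on ranks are admitted. The resulting tests are then rank tests, so the equivalence holds under every null law.

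## 5. Discussion

**Remark 1.** The $P$-values of Theorem 1 are randomized, although by (b) the effect of the randomization vanishes in the limit. Their dependence on the order of the sample can be removed by a random permutation. Theorem 3 is explicit, but the passage to Theorem 1 uses a diagonal argument, and we claim no rate there. We also make no claim of finite-sample optimality.

**Remark 2.** The equivalence cannot be uniform over all alternatives, because an unbiased test cannot detect a single outlier. After symmetrization, Theorem 4(a) gives $E_\theta(\varphi\mid X_1)=\alpha$. So against $(1-\lambda/n)N(0,1)+(\lambda/n)N(n,1)$, unbiased tests of normality have limiting power at most
$$1-(1-\alpha)(1+\lambda)e^{-\lambda}.$$
The conditional Kolmogorov–Smirnov test rejects with probability tending to one when an outlier is present. Its limiting power is $1-(1-\alpha)e^{-\lambda}$, which is larger.

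**Remark 3.** Some restriction such as measurability with respect to $\mathcal N_\theta$ is needed in Theorem 2. McCormack [16] gives a smooth one-parameter trinomial model that has no non-trivial unbiased test at any sample size.

## 6. Proofs

### 6.1. Proof of Theorem 3

All constants in this subsection are absolute. We use two standard facts. For $\Sigma,\Sigma+\Delta\in\mathcal S$,
$$\frac d{dt}Eu(Z_{\Sigma+t\Delta})=\tfrac12E\operatorname{tr}\{\Delta\nabla^2u(Z_{\Sigma+t\Delta})\}. \tag{4}$$
Also, since $1+|y|\le(1+|y+z|)(1+|z|)$, for $0\le s\le1$ we have
$$E(1+|y+sZ_\Sigma|)^{-2}\le4(1+|y|)^{-2}. \tag{5}$$

**Lemma 4.** *Let $f$ be $K$-smooth, with $\beta_f(0,\Sigma)=0$ and $\nabla_a\beta_f(0,\Sigma)=0$ for all $\Sigma\in\mathcal S$. Then for every sample*
$$|R_f-f(Y,V)|\le CKN^{-1/2}. \tag{6}$$
*Moreover, with $a=\sqrt N\mu$ and $\Sigma=E\xi_1\xi_1'$,*
$$|ER_f-\beta_f(a,\Sigma)|\le CKN^{-1/2}\min(|a|^2,1). \tag{7}$$

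*Proof.* Write $M=M_f$. By (4), (5) and $\int_0^1(1+t|y|)^{-2}dt=(1+|y|)^{-1}$,
$$\|D_y^lD_\Sigma^mM(y,\Sigma)\|\le CK/(1+|y|),\qquad l+2m\le4. \tag{8}$$
For every $a$ and $\Sigma$ we have $EM(a+Z_\Sigma,\Sigma)=\int_0^1(1-t)\nabla_a^2\beta_f(ta,\Sigma)\,dt$. Taylor's formula therefore gives
$$a'EM(a+Z_\Sigma,\Sigma)\,a=\beta_f(a,\Sigma). \tag{9}$$

Let $\delta_p=y_p-\sum_u\Sigma_{pu}\partial_u$. Gaussian integration by parts gives $E(\delta_pw)(a+Z_\Sigma)=a_pEw(a+Z_\Sigma)$ for smooth $w$ of polynomial growth. By (9), the functions $\sum_{p,q}\delta_p\delta_qM_{pq}$ and $f$ thus have the same convolution with $N(0,\Sigma)$. This convolution is injective on continuous functions of polynomial growth, because the Gaussian characteristic function has no zeros. Expanding $\delta_p\delta_q$, we obtain the Stein equation
$$f=y'My-\operatorname{tr}(\Sigma M)-2\sum y_p\Sigma_{qv}\partial_vM_{pq}+\sum\Sigma_{pu}\Sigma_{qv}\partial_u\partial_vM_{pq}. \tag{10}$$

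For $i\ne j$, put $z=(\xi_i+\xi_j)/\sqrt N$ and $\Delta=(\xi_i\xi_i'+\xi_j\xi_j')/N$. By (8),
$$M(Y_{ij},V_{ij})=M-D_yM[z]+\tfrac12D_y^2M[z,z]-D_\Sigma M[\Delta]+O(KN^{-3/2}),$$
where the right side is evaluated at $(Y,V)$. Insert this in $R_f$. The first term contributes exactly $Y'MY-\operatorname{tr}(VM)$. In the three derivative terms we may include the pairs $i=j$ at a cost of $O(KN^{-1/2})$. Summing gives
$$\begin{aligned}R_f={}&Y'MY-\operatorname{tr}(VM)-2\sum Y_pV_{qv}\partial_vM_{pq}+\sum V_{pu}V_{qv}\partial_u\partial_vM_{pq}\\&+N^{-3/2}\sum_i\xi_i'\big\{D_y^2M[\xi_i,\xi_i]-2D_\Sigma M[\xi_i\xi_i']\big\}Y+O(KN^{-1/2}).\end{aligned}$$
The first line equals $f(Y,V)$ by (10). The sum in the second line is $O(KN^{-1/2})$, because the decay in (8) absorbs $|Y|$. This proves (6).

For (7), let $w$ be either $f$ or $e'Me$, where $e$ is a unit vector. We use Lindeberg's method. Replace the pairs $(\xi_i/\sqrt N,\xi_i\xi_i'/N)$, one at a time, by $(\zeta_i/\sqrt N,\Sigma/N)$, where the $\zeta_i$ are independent $N(\mu,\Sigma-\mu\mu')$. In the Taylor expansion used above, the terms in $D_y$, $D_y^2$ and $D_\Sigma$ have matching expectations. Each replacement therefore costs $O(KN^{-3/2})$, and
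$$Ew(Y,V)=Ew(a+Z_{\Sigma-\mu\mu'},\Sigma)+O(KN^{-1/2}). \tag{11}$$

Take $w=f$. By (4) and (5), replacing $Z_{\Sigma-\mu\mu'}$ by $Z_\Sigma$ in (11) costs at most $CK|\mu|^2(1+|a|)^{-2}\le CK/N$. Together with (6), this proves (7) for $|a|>1$.

For $|a|\le1$, use the exact identity
$$ER_f=(1-N^{-1})\,a'EM(Y_{12},V_{12})\,a .$$
By (8), replacing $(Y_{12},V_{12})$ by $(Y,V)$ changes $M$ by $O(KN^{-1/2})$. Apply (11) with $w=e'Me$ and $e$ parallel to $a$. Replacing $Z_{\Sigma-\mu\mu'}$ by $Z_\Sigma$ now costs at most $CK|\mu|^2\le CK/N$. Then (9) gives (7). ∎

We turn to the theorem. The function $f_0$ satisfies $|f_0|\le1$. It is $C$-smooth by (4), since $\det(I+\Sigma)^{-1/2}=Ee^{-|Z_\Sigma|^2/2}$. Since $\det(I+\Sigma)\le e$ and $I+\Sigma\le2I$,
$$\beta_{f_0}(a,\Sigma)=\det(I+\Sigma)^{-1/2}\big(1-e^{-a'(I+\Sigma)^{-1}a/2}\big)\ge\tfrac18\min(|a|^2,1).$$

Both $\beta_{f-\alpha}$ and $\beta_{f_0}$ attain their minimum value $0$ at $a=0$. So Lemma 4 applies to the function $\tilde f$ in (3) for any $\eta\in[0,1]$. It gives the bounds $\varepsilon$ in (6) and $\varepsilon\min(|a|^2,1)$ in (7), where $\varepsilon=C_1KN^{-1/2}$ and $C_1$ is absolute.

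Take $\eta=32\varepsilon/\rho$. If $\eta>1$, the constant test satisfies (a) and (b). Otherwise
$$16\varepsilon\le\alpha+\tilde f\le1-16\varepsilon,\qquad\beta_{\tilde f}(a,\Sigma)\ge2\varepsilon\min(|a|^2,1).$$
By (6), $\varphi^*$ takes values in $[0,1]$ and $|\varphi^*-f(Y,V)|\le2\eta$. By (7), $E\varphi^*-\alpha\ge\varepsilon\min(|a|^2,1)$, and $E\varphi^*=\alpha$ when $a=0$. ∎

### 6.2. Proof of Theorem 2

*Necessity.* Equivalent sequences have the same limits, so we may suppose that the tests $\varphi_n$ are themselves unbiased. Then $E_0\varphi_\theta=\alpha$. For bounded $h\in\mathcal H_\theta$, the log likelihood ratio of $n$ observations from $(1+h/\sqrt n)Q_\theta$ is $B_n(h)-\|h\|_2^2/2+o_P(1)$. By Le Cam's third lemma [20, Chapter 6], the powers converge to $E_h\varphi_\theta$, which is therefore at least $\alpha$. Bounded $h$ are dense, so (2) follows. For $P$-values the limit is uniform, and we apply this argument to the indicator tests.

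*Sufficiency.* We treat simultaneously finitely many regular sequences $\varphi_{n,j}$. Their levels $\alpha_j$ are strictly increasing in $j$, and their limits $\varphi_{\theta,j}$ are nondecreasing in $j$ and satisfy (2). We construct equivalent unbiased tests that are nondecreasing in $j$. All tuning constants are common to the different $j$, and we usually omit that index.

Put $s_n=\lfloor\sqrt n\rfloor$. The first $s_n$ observations are a pilot sample, and the next $s_n$ are left unused. For the finitely many $n$ at which a construction below is undefined, use the constant tests $\alpha_j$. In Steps 1–4, fix $\theta$ and $\varepsilon>0$. If $\mathcal N_\theta=\{0\}$, constant tests suffice in these steps.

**Step 1: finitely many coordinates.** By Gram–Schmidt, $\mathcal N_\theta$ has an orthonormal basis $g_1,g_2,\dots$ consisting of projections of null kernels. Put $g=(g_1,\dots,g_d)$ and $Z=B_\theta(g)\sim N(0,I)$. Define
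$$f_1(Z)=E(\varphi_\theta\mid Z),\qquad f_2(z)=Ef_1(\tau z+\sqrt{1-\tau^2}\,Z),\quad0<\tau<1.$$
For large $d$, and then $\tau$ near one, $E|f_2(Z)-\varphi_\theta|<\varepsilon/2$. The function $f_2$ is smooth and Lipschitz, with values in $[0,1]$. Also $Ef_2(Z+a)=E_h\varphi_\theta$ for $h=\tau a'g$. Hence $Ef_2(Z+a)\ge Ef_2(Z)=\alpha$.

**Step 2: blocks.** Take a vector of null kernels with projection $g$. Let $\psi$ be $\sqrt m$ times its $U$-statistic on $m$ observations. Then $\psi$ is a vector of null kernels of degree $m$, and Hoeffding's decomposition gives
$$\delta_m^2:=E_\theta\Big|\psi-m^{-1/2}\sum_{i\le m}g(X_i)\Big|^2\to0\qquad(m\to\infty).$$
In particular $\Lambda=E_\theta\psi\psi'\to I$.

For fixed $m$, divide the last $n-2s_n$ observations into $N=\lfloor(n-2s_n)/m\rfloor$ blocks of size $m$. Let $\psi_i$ be the value of $\psi$ on block $i$, and put $\Psi_n=N^{-1/2}\sum_i\psi_i$. The blocks are independent, $\psi$ has mean zero under every null law, and $Nm/n\to1$. By continuity in total variation, whenever $\theta_n\to\theta$,
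$$\limsup_nE_{\theta_n}|\Psi_n-B_n(g)|^2\le\delta_m^2. \tag{12}$$

**Step 3: modification at infinity.** Let $\chi$ be smooth, even and compactly supported, with $0\le\chi\le1$ and $\chi=1$ on the unit ball. Put
$$f_3(z)=f_2(z)+\{1-f_2(z)\}\{1-\chi(z/R)\},\qquad e_R(a)=E(f_3-f_2)(Z+a)\ge0.$$
Differentiating the Gaussian density shows that $e_R$ and its first two derivatives tend to zero uniformly on $|a|\le1$ as $R\to\infty$.

Put $b_R(z)=(c_0+c'z)\chi(z)$, where
$$c_0=e_R(0)/E\chi(Z),\qquad c=\{EZZ'\chi(Z)\}^{-1}\nabla e_R(0).$$
Then $Eb_R(Z+a)$ has the same value and gradient as $e_R$ at $a=0$, and $c_0,c\to0$. Using Taylor's formula for $|a|\le1$ and $e_R\ge0$ for $|a|>1$, we get
$$E(f_3-b_R)(Z+a)\ge\alpha-o(1)\min(|a|^2,1),$$
uniformly in $a$, with equality at $a=0$.

Let $\rho=\min_j\min(\alpha_j,1-\alpha_j)$, fix a small $\eta>0$, and put
$$f_4(z)=\eta\alpha+(1-\eta)\{f_3(z)-b_R(z)\}+\tfrac12\eta\rho\,\big(2^{-d/2}-e^{-|z|^2/2}\big).$$
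At $Z+a$, the last bracket has expectation $2^{-d/2}(1-e^{-|a|^2/4})$. Consequently, for $\eta$ small and then $R$ large,
$$0\le f_4\le1,\qquad Ef_4(Z+a)\ge Ef_4(Z)=\alpha,\qquad E|f_4(Z)-\varphi_\theta|<\varepsilon.$$
All derivatives of $f_4$ decrease rapidly. The passage from $\varphi_\theta$ to $f_3$ preserves order, so for large $R$ we also have $f_{4,j+1}-f_{4,j}\ge\eta(\alpha_{j+1}-\alpha_j)/2$.

**Step 4: exact unbiasedness.** Take $m$ so large that $\Lambda$ is invertible. Put $L=\sup|\psi|$ and $\xi_i=\psi_i/L$. Let $\omega$ be a smooth function with values in $[0,1]$, supported in a compact set of positive definite matrices and equal to one near $\Lambda/L^2$. Define
$$f(y,\Sigma)=\alpha+\omega(\Sigma)\{f_4(\Sigma^{-1/2}y)-\alpha\}.$$
This function satisfies the hypotheses of Theorem 3 for some finite $K$. The $\xi_i$ have mean zero under every null law, so Theorem 3 gives unbiased tests $\varphi_n^\theta$ with $\sup|\varphi_n^\theta-f(Y,V)|\to0$. The functions $f$ at successive levels differ by at least a positive constant. Hence these tests are ordered in $j$ for large $n$.

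If $\theta_n\to\theta$, then $V\to\Lambda/L^2$ in probability, so $f(Y,V)=f_4(\Lambda^{-1/2}\Psi_n)+o_P(1)$. Regularity gives
$$E_{\theta_n}|\varphi_n-f_4(B_n(g))|\to E|\varphi_\theta-f_4(Z)|<\varepsilon.$$
Since $f_4$ is Lipschitz, (12) shows that for a sufficiently large fixed $m$,
$$\limsup_nE_{\theta_n}|\varphi_n^\theta-\varphi_n|\le2\varepsilon\qquad\text{whenever }\theta_n\to\theta.$$
It follows that $\theta$ has an open neighbourhood $U_\theta$ on which $E_\vartheta|\varphi_n^\theta-\varphi_n|\le3\varepsilon$ for all large $n$, uniformly in $\vartheta\in U_\theta$. Otherwise we could select a sequence $\theta_n\to\theta$ violating the last display.

**Step 5: unknown $\theta$.** Let $\Gamma\subset\Theta_0$ be compact. The pilot sample gives an estimate $\tilde\theta\in\Gamma$ that is uniformly consistent on $\Gamma$. For example, use minimum distance estimation with the metric $\sum_l2^{-l}|Q(A_l)-Q'(A_l)|$, where $\{A_l\}$ is a countable generating algebra.

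Cover $\Gamma$ by finitely many of the sets $U_\theta$. Take a grid of cubes with side $t$ so small that each cube meeting $\Gamma$, together with its neighbours, lies in one member of the cover. Use the tests attached to the member assigned to the cube containing $\tilde\theta$. These tests are unbiased conditionally on the pilot sample, and hence unconditionally.

Let $\vartheta\in\Gamma$ be the true value. On the event $|\tilde\theta-\vartheta|_\infty<t$, at most $3^k$ cubes can be selected, and their assigned neighbourhoods all contain $\vartheta$. The expected distance from $\varphi_n$ is therefore at most $3^{k+1}\varepsilon+o(1)$, uniformly on $\Gamma$. A diagonal choice with $\varepsilon\downarrow0$ and $\Gamma\uparrow\Theta_0$ gives equivalent unbiased tests. This proves (a).

**Step 6: $P$-values.** Let $P_n$ be regular, with limits as in (b), and fix $J$. The limits are uniform, so the tests $1(P_n\le j/J)$, $0<j<J$, are regular. Steps 1–5 give equivalent, ordered, unbiased tests $\varphi_{n,j}^*$.

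Given the data, draw $P_n^J$ from the distribution function that interpolates linearly the values $0,\varphi_{n,1}^*,\dots,\varphi_{n,J-1}^*,1$ at $0,1/J,\dots,1$. Taking expectations shows that $P_n^J$ is unbiased. Moreover,
$$E_\theta|P_n^J-P_n|\le\frac1J+\frac1J\sum_{j=1}^{J-1}E_\theta|\varphi_{n,j}^*-1(P_n\le j/J)|.$$
A diagonal choice of $J\to\infty$ proves (b). ∎

### 6.3. Proof of Lemma 1

Under Condition A we may choose $r$ so that $\mathbf T_r$ has a lower semicontinuous density $q$, because a convolution of two densities is lower semicontinuous. Fix one law $Q_\theta$ of the model. The next lemma is a form of Cauchy's equation; see Diaconis and Freedman [6] for related results.

**Lemma 5.** *Assume Condition A, with $r$ and $q$ as above.*

*(a) If $p$ is a probability density relative to $Q_\theta$, and $\prod_{i\le m}p(X_i)$ is almost surely a function of $\mathbf T_m$ for $m=r,2r,\dots$, then $pQ_\theta$ belongs to the model. If $\{q>0\}$ is connected, the values $m=r,2r$ suffice.*

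*(b) If $h\in L^1(Q_\theta)$ and $\sum_{i\le m}h(X_i)$ is almost surely a function of $\mathbf T_m$ for the same sequence of $m$, then $h$ is almost surely affine in $T$.*

*Proof.* Let $O_j$ be the open set where the $j$-fold convolution of $q$ is positive. Then $O_j+O_1\subset O_{j+1}$.

For (a), write $\prod_{i\le jr}p(X_i)=F_j(\mathbf T_{jr})$. The function $F_j$ is locally integrable on $O_j$, and
$$F_{j+1}(s+t)=F_j(s)F_1(t)\quad\text{for almost all }(s,t)\in O_j\times O_1. \tag{13}$$
Integrate (13) in $t$ against a smooth $w$ with compact support in $O_1$ and $\int wF_1=1$. This shows that $F_j$ has a smooth version on $O_j$.

Applying $\nabla_s-\nabla_t$ to (13), in the sense of distributions, gives $F_1(t)\nabla F_j(s)=F_j(s)\nabla F_1(t)$. Choose $t_0$ with $F_1(t_0)>0$, and put $\zeta=\nabla F_1(t_0)/F_1(t_0)$. Then $C_j(s)=e^{-\zeta's}F_j(s)$ is locally constant on $O_j$. If $O_1$ is connected, $C_1$ is constant, and only $j=1$ was needed.

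In general, let $U\subset O_1$ be a ball centred at $t_0$, and let $s,\tilde s\in O_1$. The balls $s+jU$ and $\tilde s+jU$ lie in $O_{j+1}$ and intersect for large $j$. So $C_{j+1}$ has the same value at their centres, and (13) gives $C_1(s)C_1(t_0)^j=C_1(\tilde s)C_1(t_0)^j$. Again $C_1$ is constant.

Thus the product of the independent variables $p(X_i)e^{-\zeta'T(X_i)}$, $i\le r$, is a positive constant. Each factor is therefore constant, and $pQ_\theta=Q_{\theta+\zeta}$.

For (b), equation (13) becomes $F_{j+1}(s+t)=F_j(s)+F_1(t)$. Smoothing with $\int w=1$ and differentiating shows that all the $\nabla F_j$ equal one constant vector $\zeta$. The same intersecting balls show that $F_1(s)-\zeta's$ is constant. Hence $h-\zeta'T$ is constant. ∎

We now prove Lemma 1(a). For a null kernel $\psi$ and $h\in\mathcal H_\theta$,
$$\langle\dot\psi,h\rangle=E_\theta\Big\{\psi\sum_{i\le m}h(X_i)\Big\}. \tag{14}$$
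Completeness gives $E(\psi\mid\mathbf T_m)=0$, so every projection is uncorrelated with $T$.

Conversely, suppose $h\perp\mathcal N_\theta$. For every bounded $w$ on $\Omega^m$, the function $w-E(w\mid\mathbf T_m)$ is a null kernel. By (14), $\sum_{i\le m}h(X_i)$ is then a function of $\mathbf T_m$ for every $m$. Under Condition A, Lemma 5(b) shows that $h$ is affine in $T$.

In the lattice case, $m=1$ gives $h=H(T)$. An integer relation $\sum_tn_t(1,t)=0$ among possible values of $T$ describes two samples with the same size and the same sum. Hence $\sum_tn_tH(t)=0$. So $(1,t)\mapsto H(t)$ extends linearly over the rationals, and $h$ is again affine in $T$.

For Lemma 1(b), note that $\arctan L_n-E\arctan L_n$ is a null kernel. If $h\perp\mathcal N_\theta$, then (14) and Gaussian integration by parts give
$$0=E_\theta\{B_n(h)\arctan L_n\}\to\langle g,h\rangle\,E\{1+B_\theta(g)^2\}^{-1}.$$
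Hence $\langle g,h\rangle=0$, and so $g\in\mathcal N_\theta$. ∎

### 6.4. Proofs of Lemmas 2 and 3

*Lemma 2.* Regularity and Pólya's theorem give $\sup_s|H_n(s;\vartheta_n)-H_\theta(s)|\to0$ for every sequence $\vartheta_n\to\theta$. Since $\hat\theta_n\to\theta$ in probability, the bootstrap assertion follows.

For the conditional assertion, fix $s$ and $\varepsilon>0$. The approximations in Steps 1 and 2 of Section 6.2 do not use (2). They give a bounded Lipschitz function $f_2$ and a sum $\Psi_n$ of null kernels over blocks such that
$$\limsup_nE_{\theta_n}|1(S_n\le s)-f_2(\Psi_n)|\le\varepsilon.$$

Condition on the sum of $T$ within each block and on all observations outside the blocks. These determine $\mathbf T_n$. Conditionally, the $\psi_i$ are independent and bounded, and they are centred by completeness. Their average conditional covariance tends to $\Lambda$ in probability. By Lindeberg's theorem, the conditional expectation of $f_2(\Psi_n)$ tends in $L^1$ to a constant $c$.

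Therefore $\limsup_nE_{\theta_n}|G_n(s\mid\mathbf T_n)-c|\le\varepsilon$ and $|c-H_\theta(s)|\le\varepsilon$. Let $\varepsilon\to0$. Monotonicity and the continuity of $H_\theta$ give uniformity in $s$. ∎

*Lemma 3.* Condition A excludes atoms. Let $\theta_n\to\theta$, and let $\gamma_n$ be the uniform empirical process of the variables $F(X_i;\theta_n)$. With $A_n(u)=F(F^{-1}(u;\hat\theta_n);\theta_n)$,
$$W_n(u)=\gamma_n(A_n(u))+\sqrt n\{A_n(u)-u\}. \tag{15}$$
We have $\nabla_\theta F(x;\theta)=\operatorname{Cov}_\theta\{1(X_1\le x),T(X_1)\}$, and the second derivatives are bounded near $\theta$, uniformly in $x$. Also $\sqrt n(\hat\theta_n-\theta_n)=\operatorname{Var}_\theta(T)^{-1}B_n(T)+o_P(1)$.

As in Durbin [7], Taylor expansion and the theorems of Donsker and Lindeberg show that $W_n$ converges in the uniform topology, jointly with $B_n(g)$, to a continuous process $W(u)=B_\theta(g_u)$. Here $g_u$ is the part of $1\{F(x;\theta)\le u\}-u$ that is uncorrelated with $T$. By Lemma 1, $g_u\in\mathcal N_\theta$. This proves regularity for the first four statistics.

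For Anderson–Darling we must control the endpoints. Hölder's inequality gives $|\nabla_\theta F|\le CF^{3/4}$ near $\theta$, so
$$\sup_u|A_n(u)^{1/4}-u^{1/4}|=O_P(n^{-1/2}).$$
Uniformly for $u\ge n^{-3/2}$, it follows that $A_n(u)/u\to1$ and $\sqrt n|A_n(u)-u|=O_P(1)u^{3/4}$. The standard bound $\sup_v|\gamma_n(v)|/v^{1/4}=O_P(1)$, for which see [17], and (15) give $|W_n(u)|=O_P(1)u^{1/4}$ on this range.

With probability tending to one, no $F(X_i;\hat\theta_n)$ is at most $n^{-3/2}$. In that case $|W_n(u)|=\sqrt n\,u\le u^{1/4}$ for $u<n^{-3/2}$. The same argument applies near $u=1$. Thus the contribution to $S_n^2$ from outside $[\delta,1-\delta]$ is $O_P(1)\delta^{1/2}$, uniformly in $\delta$. Regularity follows by truncation.

In each case $S_\theta$ is a continuous seminorm of a centred Gaussian element of a separable Banach space. It is not almost surely zero, since $\mathcal N_\theta$ is infinite-dimensional. Such a variable has a continuous distribution function [3, Section 4.4]. Under $\Pr_h$, the process $W$ is translated by $u\mapsto\langle g_u,h\rangle$. Anderson's inequality [1, 3] states that translation cannot increase the centred Gaussian measure of a symmetric convex set. This gives the last assertion. ∎

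### 6.5. Proofs of Theorem 1 and Corollary 1

Lemmas 2 and 3 and Theorem 2(b) give $P$-values $\tilde P_n$ satisfying parts (a) and (b) of Theorem 1. They leave $s_n$ observations unused. We use those observations to obtain (c).

We first construct countably many null kernels that separate the model from all other laws. Fix $Q_\theta$, and take $r$ and $q$ as in Section 6.3. Let $K(dx\mid t)$ be the probability law proportional to $q(t-T(x))Q_\theta(dx)$, or $Q_\theta$ if the normalizing integral is zero or infinite. This is a version of the conditional law of $X_1$ given $\mathbf T_{r+1}=t$. Take the kernels
$$1_A(x_1)-K(A\mid\mathbf T_{r+1})\qquad\text{and}\qquad1_{A'}(x_1,\dots,x_m)-\Pr(A'\mid\mathbf T_m),\quad m=r,2r,\dots,$$
where $A$ and $A'$ range over countable generating algebras. Enumerate them as $\psi^{(1)},\psi^{(2)},\dots$. All are bounded by one.

Suppose that they all have mean zero under $Q$. The first family gives $Q=E_QK(\cdot\mid\mathbf T_{r+1})$, so $Q$ has a density $p$ relative to $Q_\theta$. The second family gives $\prod_{i\le m}p(X_i)=E_\theta\{\prod_{i\le m}p(X_i)\mid\mathbf T_m\}$. By Lemma 5(a), $Q$ belongs to the model.

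Next we use Lehmann's binomial device [12]. From the unused observations form $b_n=\lfloor\sqrt{s_n}\rfloor$ groups of size $b_n$. Independently in each group:

1. Choose an index $l$ with probability $2^{-l}$.
2. Split the group into as many blocks as possible whose size is the degree of $\psi^{(l)}$.
3. For each block, draw a random sign whose conditional mean is the value of $\psi^{(l)}$ on that block.
4. Reject for large absolute sums of the signs, randomizing to level $1/s_n$.

The signs are i.i.d. with mean $E_Q\psi^{(l)}$. The absolute sum has monotone likelihood ratio in the absolute value of this mean. So each group test is unbiased, and strictly so when the mean is non-zero and there are at least two blocks.

Let $\mathcal R$ be the event that some group rejects. Its null probability is $\eta_n=1-(1-1/s_n)^{b_n}\to0$, and $\pi_n=\Pr_Q(\mathcal R)\ge\eta_n$ for every $Q$. For $Q$ outside the model, choose $l$ with $E_Q\psi^{(l)}\ne0$. Then $\pi_n>\eta_n$ once $b_n$ is at least twice the degree of $\psi^{(l)}$. With probability tending to one some group selects $l$, so Hoeffding's inequality gives $\pi_n\to1$.

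With $U$ an independent uniform variable, define
$$P_n^*=\begin{cases}\eta_nU&\text{on }\mathcal R,\\\eta_n+(1-\eta_n)\tilde P_n&\text{otherwise.}\end{cases}$$
Since $\mathcal R$ is independent of $\tilde P_n$,
$$\Pr\nolimits_Q(P_n^*\le\alpha)\ge\begin{cases}\alpha\pi_n/\eta_n,&\alpha\le\eta_n,\\\alpha+(\pi_n-\eta_n)(1-\alpha)/(1-\eta_n),&\alpha>\eta_n,\end{cases}$$
with equality under the null hypothesis. This gives (a) and (c). Part (b) is preserved because $E_\theta|P_n^*-\tilde P_n|\le2\eta_n$.

In Section 4.1 we have $r=2$ and $\{q>0\}$ is connected, so the kernels of degree at most four already separate the model. Strictness then holds for all $Q$ beyond a common sample size. For the finitely many smaller $n\ge8$, use the randomized binomial $P$-value from two blocks and a randomly chosen kernel of degree at most four. ∎

*Corollary 1.* The log likelihood ratio of $n$ observations from $Q_{n,h}$ is $B_n(h)-\|h\|_2^2/2+o_P(1)$; see [20, Example 25.16]. Take a subsequence attaining the upper limit. Along a further subsequence, $\varphi_n$ converges in law jointly with the values of $B_n$ on a countable basis of $\mathcal H_\theta$.

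By Le Cam's third lemma, $E_{Q_{n,h}}\varphi_n\to E_h\varphi$ for every $h$, where $\varphi$ is a test in the Gaussian experiment with $E_0\varphi\le\alpha$. Likewise, the power of $1(P_n^*\le\alpha)$ converges to that of the level $\alpha$ test rejecting for large $S_\theta$. Both limits may be integrated against $\Pi$ by dominated convergence.

A Gaussian integral shows that $\int\exp\{B_\theta(h)-\|h\|_2^2/2\}\,\Pi(dh)$ is proportional to $\exp(cS_\theta^2/2)$. The Neyman–Pearson lemma finishes the proof. ∎

### 6.6. Proof of Theorem 4

(a) Let $g$ be bounded with $E_\theta g=0$. The power at $(1+tg)Q_\theta$ is a polynomial in $t$ with a local minimum at zero. Its derivative there, $nE_\theta\{\varphi g(X_1)\}$, must vanish. Hence $E_\theta\{(\varphi-\alpha)g(X_1)\}=0$ for every bounded $g$ and every $\theta$. Completeness gives $E\{(\varphi-\alpha)g(X_1)\mid\mathbf T_n\}=0$ for every bounded $g$, which is the assertion.

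(b) We first show that $G_n(\cdot\mid t)$ is continuous for almost every $t$, which gives the exact level. The non-constant samples in the interior of $\Omega^n$ form a connected open set. On it the functions $u_i=F(x_i;\hat\theta_n)$ are real analytic.

By the usual computing formulas, $S_n$ or $S_n^2$ equals at each point one of finitely many analytic functions $A(u_1,\dots,u_n)$. For each such $A$ there are $i\ne j$ with $\partial A/\partial u_i\ne\partial A/\partial u_j$ whenever $u_i=u_j$. For the supremum statistics, $A$ is affine in $u_i$ or in $u_i-u_j$. For the quadratic statistics, take two indices with adjacent ranks.

Choose a sample with $x_i=x_j$ at which $\mathbf T_n$ has rank two. The derivative in the direction $\partial/\partial x_i-\partial/\partial x_j$ vanishes for $\mathbf T_n$, and hence for $\hat\theta_n$, but not for $A$. So $(A,\mathbf T_n)$ has rank three at this point, and by analyticity at almost every point. It therefore has a density, and the conditional law of $S_n$ has no atoms for almost every $t$.

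Now suppose the test is unbiased at each level in a finite set $\mathcal A$. The points $t=T(x)+(n-1)T(y)$, with $x,y$ interior and the derivatives of $T$ at $x$ and $y$ linearly independent, form a non-empty open set. Choose such a $t$ outside all exceptional null sets. Then $G_n(\cdot\mid t)$ is continuous, and by (a),
$$\Pr(P_{c,n}\le\alpha\mid X_1\in J,\ \mathbf T_n=t)=\alpha\qquad(\alpha\in\mathcal A) \tag{16}$$
for every rational open interval $J$ containing $x$. The conditioning event has positive probability given $\mathbf T_n=t$. This follows from the coarea formula, because $\mathbf T_n$ has rank two at $z=(x,y,\dots,y)$.

In the three families, respectively, put
$$\ell(v)=(v-y)^2,\qquad\ell(v)=v/y-1-\log(v/y),\qquad\ell(v)=1-\cos(v-y).$$
Each $\ell$ is affine in $T(v)$, non-negative, zero at $y$, and bounded away from zero outside any neighbourhood of $y$. Given $\mathbf T_n=t$, we have $\sum_{i\ge2}\ell(X_i)=\ell(x)-\ell(X_1)$. So as $J$ shrinks to $x$, the samples in the conditioning event converge uniformly to $z$.

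By (16), these samples include some with $P_{c,n}\le\alpha$ and some with $P_{c,n}>\alpha$. Since $P_{c,n}$ is continuous on $\{\mathbf T_n=t\}$ at $z$, we conclude that $P_{c,n}(z)=\alpha$ for every $\alpha\in\mathcal A$. Thus $\mathcal A$ has at most one element.

In the normal family, invariance makes $G_n$ free of $t$, and these distributions are tight by Lemma 3. The empirical distribution of $z$ has a jump of size $(n-1)/n$, so $S_n(z)\ge c\sqrt n$ for some $c>0$ and all large $n$. Hence $P_{c,n}(z)\to0$, and no fixed $\alpha$ can equal $P_{c,n}(z)$ for large $n$. ∎
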